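\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{race}{The race method}
\newtheorem*{tree}{The tree method}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\cL{\mathcal L}

\begin{document}

\title{Avoiding the Alabama and population paradoxes by lot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among unbiased apportionment lotteries that satisfy quota, one is known to
avoid the Alabama paradox, and another to avoid the population paradox in
the sense of threshold monotonicity. We show that with six or more states
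no such lottery avoids both, which answers a question of Aziz, Mackenzie and
Suzuki. With eight or more states this holds for biased lotteries too.

We then show that little accuracy has to be given up to remove both
paradoxes. A simple unbiased lottery avoids both, and its error averaged
over the states is always less than two seats. A second such lottery gives
each of the $m$ states an error with standard deviation $O(\log^{3/2}m)$,
for all populations and all sizes of the house.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{S:intro}

When the seats of a parliament are divided among states, one would like
each state to receive its exact share rounded up or down. This is called
\emph{quota}. One would also like no state to lose a seat when the house is
enlarged (the \emph{Alabama paradox}), and no growing state to lose a seat
to a shrinking one (the \emph{population paradox}). Hamilton's method
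satisfies quota but has both paradoxes; Janson and Linusson \cite{JL}
computed how often it has the first. Divisor methods have neither paradox
but violate quota. Balinski and Young \cite{BY} proved that some such defect
is inevitable: no deterministic method satisfies quota and avoids the
population paradox.

Grimmett \cite{Grimmett} proposed rounding by lot, which also removes all
bias. It has since been shown that a suitable lottery removes either one of
the two paradoxes. The purpose of this paper is to find out whether a lottery
can remove both, and at what price.

Let there be $m\ge2$ states with relative sizes $p=(p_1,\dots,p_m)$, where
$p_i>0$ and $\sum_ip_i=1$. A \emph{method} assigns to each $p$ a random
sequence $s(0),s(1),\dots$, where $s(n)=(s_1(n),\dots,s_m(n))$ is a vector of
non-negative integers with sum $n$. For a vector $x$ and a set $T$ of states
we write $x_T:=\sum_{i\in T}x_i$. We consider four properties, each required
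for all $p$ and $n$.
\begin{itemize}
\item The method is \emph{unbiased} (or ex ante proportional) if
$\E s_i(n)=np_i$ for all $i$.
\item It satisfies \emph{quota} if
$\lfloor np_i\rfloor\le s_i(n)\le\lceil np_i\rceil$ a.s.\ for all $i$.
\item It is \emph{house monotone} if $s_i(n+1)\ge s_i(n)$ a.s.\ for all $i$.
\item It is \emph{threshold monotone} if, whenever $p_i'\ge p_i$ for
$i\in T$ and $p_i'\le p_i$ for $i\notin T$,
\[
\P_{p'}\bigl(s_T(n)\ge t\bigr)\ge\P_p\bigl(s_T(n)\ge t\bigr)
\qquad\text{for all }t.
\]
\end{itemize}
The last property was introduced by Correa, G\"olz, Schmidt-Kraepelin,
Tucker-Foltz and Verdugo \cite{CGSTV} to exclude the population paradox for
lotteries. For example, it says that a coalition's chance of a majority
cannot drop when votes move to its members from its opponents.

G\"olz, Peters and Procaccia \cite{GPP} constructed an unbiased method that
satisfies quota and is house monotone. Aziz, Mackenzie and Suzuki \cite{AMS}
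proved the conjecture of \cite{CGSTV} that rounding by Sampford sampling
\cite{Sampford}, which is unbiased and satisfies quota, is threshold
monotone. They ask \cite[Section 6]{AMS} whether the two kinds of
monotonicity can be achieved together. A negative answer was expected in
\cite{CGSTV}, and proved there for methods that give positive probability to
every possible rounding. The obstacle for such methods is seen in the
following example.

\begin{example}\label{E:four}
Let $p=(0.45,0.45,0.05,0.05)$. With two seats, quota allows both to go to
the small states. With three seats, each large state must get one, so a
small state loses its seat.
\end{example}

A method can avoid any particular rounding of this kind, and the method of
\cite{GPP} avoids all of them. We show that a threshold monotone method
cannot do so, and indeed must have the Alabama paradox for a positive
fraction of the house sizes. Similarly to \cite{JL}, let $\nu(N)$ be the
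number of $n<N$ such that $s_i(n+1)<s_i(n)$ for some $i$.

\begin{theorem}\label{T:main}
Suppose that a method satisfies quota and is threshold monotone, and that
either
\begin{enumerate}
\item[(i)] $m\ge6$ and the method is unbiased, or
\item[(ii)] $m\ge8$.
\end{enumerate}
Then the method is not house monotone. Moreover, there is a constant
$c_m>0$, depending only on $m$, such that
\begin{equation}\label{main}
\limsup_{N\to\infty}\frac{\E\nu(N)}{N}\ge c_m
\end{equation}
for all $p$ in a set of measure at least $c_m$ under the uniform
distribution on the simplex.
\end{theorem}

The assumptions involve only the distribution of $s(n)$ for each $n$
separately. Thus \eqref{main} holds however the lots for different house
sizes are coupled.

In Section \ref{S:methods} we describe two unbiased methods that have
neither paradox and stay close to quota. Theorem \ref{T:main} is proved in
Section \ref{S:pfmain}, and the results on the two methods in Sections
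\ref{S:pfrace} and \ref{S:pftree}. Section \ref{S:comments} lists what
remains open.

\section{Lotteries without paradoxes}\label{S:methods}

By Theorem \ref{T:main}, a method without paradoxes must sometimes violate
quota. How large must the errors $s_i(n)-np_i$ be, if the method is to be
unbiased?

The only earlier proposal known to us that is unbiased, house monotone and
threshold monotone is to draw every seat independently with probabilities
$p_i$. This lottery was considered and dismissed by Balinski \cite{Balinski},
and the divisor method with Poisson signposts in \cite{GPP} has the same
distribution. It has $\Var s_i(n)=np_i(1-p_i)$, so its errors grow like
$\sqrt n$. The following method has errors that do not grow at all.

\begin{race}
Draw a state $J$ with $\P(J=i)=p_i$, and independently draw independent
uniform numbers $U_1,\dots,U_m\in(0,1)$. Put $V_J:=0$ and $V_i:=U_i$ for
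$i\ne J$. Assign to state $i$ the numbers
\begin{equation}\label{numbers}
\frac{k+V_i}{p_i},\qquad k=0,1,2,\dots,
\end{equation}
and award one seat for each of the $n$ smallest of all these numbers.
\end{race}

Ties have probability 0. The first seat thus goes to $J$, and the others
follow a divisor method in which each state has its own rounding threshold.

\begin{theorem}\label{T:race}
The race method is unbiased, house monotone and threshold monotone. For all
$p$, $n$ and $i$,
\begin{equation}\label{race1}
|s_i(n)-np_i|<1+(m-2)p_i\quad\text{a.s.},
\qquad
\Var s_i(n)\le\frac{1+(m-2)p_i^2}{3}.
\end{equation}
In particular,
\begin{equation}\label{race2}
\sum_{i=1}^m|s_i(n)-np_i|<2(m-1)\quad\text{a.s.},
\qquad
\sum_{i=1}^m\Var s_i(n)\le\frac23(m-1).
\end{equation}
\end{theorem}

If all $np_i$ have fractional part $\frac12$, then every apportionment has
total absolute error at least $m/2$ and total squared error at least $m/4$.
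Hence the bounds \eqref{race2} are within constant factors of the best that
any method can guarantee.

\begin{example}
Take $m=50$, $n=435$ and $p_i=0.12$, roughly the figures for California.
Independent draws give $s_i(n)$ a standard deviation of about $6.8$ seats.
The race method gives less than $0.76$.
\end{example}

\begin{remark}
Divisor methods with random thresholds are studied by Cembrano et al.\
\cite{CCSTV}, who obtain unbiasedness by letting the size of the house vary.
For a fixed size it is the special treatment of $J$ that removes the bias.
If we took $V_i=U_i$ for all $i$, then for $p=(\frac23,\frac13)$ the smaller
state would get the first seat with probability $\frac14$.
\end{remark}

The variance bound in \eqref{race1} is of order $m$ for a state that holds a
fixed share of the population, since that state absorbs the rounding errors
of all the others. Our second method prevents this.

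\begin{tree}
Fix a binary tree of depth $L:=\lceil\log_2m\rceil$ with the states as
leaves, and let $\eps:=c_0/L$, where $c_0>0$ is a small absolute constant.
Give $n$ seats to the root. If a node has $k$ seats, and one of its two
children has the fraction $\theta$ of its population, give that child $a$
seats with probability proportional to
\begin{equation}\label{split}
\binom ka\frac{y^a(1-y)^{k-a}}{\cosh\bigl(\eps(a-ky)\bigr)},
\qquad 0\le a\le k,
\end{equation}
where $y\in(0,1)$ is chosen so that the mean is $k\theta$. The other child
gets the remaining seats.
\end{tree}

This defines the distribution of each $s(n)$. The coupling for different $n$
is given in Section \ref{S:pftree}.

\begin{theorem}\label{T:tree}
The tree method is unbiased, house monotone and threshold monotone. There
are absolute constants $C,c>0$ such that, for all $m\ge2$, $p$, $n$, $i$ and
$t\ge0$,
\begin{equation}\label{tree1}
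\P\bigl(|s_i(n)-np_i|\ge t\log^{3/2}m\bigr)\le Ce^{-ct}.
\end{equation}
In particular, $\Var s_i(n)=O(\log^3m)$, uniformly in $p$ and $n$.
\end{theorem}

The conclusions are preserved under mixtures. The method can therefore be
made symmetric by placing the states at the leaves in random order.

\section{Proof of Theorem \ref{T:main}}\label{S:pfmain}

We divide the states into a group $G$ of large states and a group $S$ of
small ones. We first show that threshold monotonicity forces the total for
$G$ to be wrong by more than one seat for a positive fraction of all
remainders. We then show that such an error always leads to the Alabama
paradox at a nearby house size.

Let $(g,r):=(3,\frac12)$ in case (i) and $(g,r):=(4,\frac35)$ in case (ii).
Thus $m\ge2g$. Let $G:=\{1,\dots,g\}$, $S:=\{g+1,\dots,m\}$ and
\[
R:=\Bigl\{\rho\in[0,1]^m:\sum_i\rho_i=g\Bigr\}.
\]
Open sets and interiors are taken relative to the hyperplane in question.

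For $\mu\in(0,\infty)^m$ with integer sum $n$, let $X(\mu)$ be the
apportionment $s(n)$ for $p=\mu/n$. Let $a$ be a vector of positive integers
and $\rho\in R$. By quota, $X(a+\rho)=a+\one_T$ for some random set $T$ of
$g$ states. The probability of a given such set $T$ is
\begin{equation}\label{pi}
\pi(T,a,\rho)=\P\bigl(X_T(a+\rho)\ge a_T+g\bigr),
\end{equation}
and when it occurs the total error for $G$ is
\[
D(T,\rho):=|T\cap G|-\rho_G.
\]
We use two simple consequences of threshold monotonicity, versions of which
appear in \cite{CGSTV}.

\begin{lemma}\label{L:mono}
Let $\rho,\rho'\in R$ and $|T|=g$.
\begin{enumerate}
\item[(a)] If $\rho_i'\ge\rho_i$ for $i\in T$ and $\rho_i'\le\rho_i$ for
$i\notin T$, then $\pi(T,a,\rho')\ge\pi(T,a,\rho)$.
\item[(b)] If the method is unbiased, then
$|\pi(T,a,\rho')-\pi(T,a,\rho)|\le\frac12\|\rho'-\rho\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
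Part (a) is immediate from \eqref{pi}.

For (b), change $\mu$ by moving an amount $\delta$ from a state outside $T$
to a state in $T$. None of the probabilities $\P(X_T\ge t)$, $t=1,2,\dots$,
decreases, and their sum $\E X_T$ increases by $\delta$. So each increases by
at most $\delta$. A move of size $\delta$ within $T$, or within its
complement, is the composition of a move into $T$ and a move out of $T$. It
therefore also changes each probability by at most $\delta$.

Now $a+\rho'$ is obtained from $a+\rho$ by moves of total size
$\frac12\|\rho'-\rho\|_1$. Since all $a_i\ge1$, we can keep all coordinates
positive by using small moves along the segment between the two points.
\end{proof}

\begin{lemma}\label{L:error}
There are $\beta,\gamma\in(0,1)$ and non-empty open sets $\Omega_T\subset R$,
one for each set $T$ of $g$ states and all independent of the method, such
that:
\begin{enumerate}
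\item[(a)] $|D(T,\rho)|\ge1+\gamma$ for all $\rho\in\Omega_T$;
\item[(b)] for every $a$ there is a set $T=T(a)$ with
$\pi(T,a,\rho)\ge\beta$ for all $\rho\in\Omega_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\rho^0\in R$ by
\[
\rho^0_i:=r\quad(i\in G),
\qquad
\rho^0_i:=\frac{g(1-r)}{m-g}\le1-r\quad(i\in S).
\]
Let $2\beta:=1/\binom mg$. For every $a$, some $T=T(a)$ has
$\pi(T,a,\rho^0)\ge2\beta$.

Fix $T$, and let $C_T$ be the set of $\rho\in R$ with $\rho_i\ge\rho_i^0$ for
$i\in T$ and $\rho_i\le\rho_i^0$ for $i\notin T$. This set is convex and has
the interior point $(\rho^0+\one_T)/2$. By Lemma \ref{L:mono}(a),
$\pi(T,a,\rho)\ge\pi(T,a,\rho^0)$ on $C_T$.

Let $j:=|T\cap G|$, so that $|G\setminus T|=|T\cap S|=g-j$. Starting from
$\rho^0$, we can reach two particular points of $C_T$.
\begin{itemize}
\item Lower the coordinates in $G\setminus T$ to 0, and raise each coordinate
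in $T\cap S$ by $r$. Then $D=j(1-r)$.
\item Raise the coordinates in $T\cap G$ to 1, taking the required amount
$j(1-r)$ from $S\setminus T$. This is possible because
$\rho^0_{S\setminus T}\ge g(1-r)-(g-j)(1-r)$. Then $D=-(g-j)r$.
\end{itemize}
Let $\rho^1$ be the one with the larger $|D|$.

In case (ii), $|D(T,\rho^1)|=\max\{2j/5,\,3(4-j)/5\}\ge6/5$. We take for
$\Omega_T$ a small ball in the interior of $C_T$ near $\rho^1$.

In case (i), $|D(T,\rho^1)|=\frac32$ if $j\in\{0,3\}$, while
$D(T,\rho^1)=1$ if $j=2$ and $D(T,\rho^1)=-1$ if $j=1$. The affine function
$D(T,\cdot)$ maps the convex set $R$ onto $[j-3,j]$. Hence, for every $j$,
there are interior points of $R$ arbitrarily close to $\rho^1$ at which
$|D|>1$. We take for $\Omega_T$ a small ball around such a point, lying within
$\ell^1$-distance $2\beta$ of $\rho^1$. Then (b) follows from Lemma
\ref{L:mono}(b).

In both cases there are finitely many balls, and if they are small enough,
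then (a) holds for some $\gamma>0$.
\end{proof}

The next lemma is a general form of Example \ref{E:four}.

\begin{lemma}\label{L:force}
There are an integer $K$ and a non-empty open set $\mathcal U$ of population
vectors with the following property. If $p\in\mathcal U$, $n\ge K$, and a
sequence of apportionments satisfies quota and
$|s_G(n)-np_G|\ge1+\gamma$, then some state loses a seat in one of the steps
from $n-K$ to $n+K$ seats.
\end{lemma}

\begin{proof}
Let $\delta:=\gamma/10$. Choose positive numbers $p_1^*,\dots,p_g^*$ with sum
1 that are linearly independent over $\mathbb Q$. By Kronecker's theorem, the
positive integer multiples of $(p_1^*,\dots,p_{g-1}^*)$ are dense in
$(\mathbb R/\mathbb Z)^{g-1}$. Choose $K$ so that the first $K$ of them meet
every open cube of side $\delta/2$. Let $\mathcal U$ be the set of $p$ with
\[
|p_i-p_i^*|<\frac{\delta}{4K}\quad(i<g),
\qquad p_S<\frac{\gamma}{2K}.
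\]
For $p\in\mathcal U$, the first $K$ multiples of $(p_1,\dots,p_{g-1})$ meet
every open cube of side $\delta$. The errors for $G$ and $S$ are opposite, so
there are two cases.

Suppose first that $s_S(n)\ge np_S+1+\gamma$. Choose $n'\in(n,n+K]$ such that
$n'p_i$ has fractional part less than $\delta$ for all $i<g$. Quota gives
$s_G(n')>n'p_G-1-3\delta$, and hence
\[
s_S(n')<n'p_S+1+3\delta<np_S+1+\gamma\le s_S(n).
\]

Suppose instead that $s_S(n)\le np_S-1-\gamma$. Choose $n'\in[n-K,n)$ such
that $n'p_i$ has fractional part greater than $1-\delta$ for all $i<g$. Quota
gives $s_G(n')<n'p_G+1+3\delta$, and hence
\[
s_S(n')>n'p_S-1-3\delta>np_S-1-\gamma\ge s_S(n).
\]
In both cases the small states have fewer seats in the larger house.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\lambda$ be the uniform distribution on the simplex, and fix a closed
ball $B\subset\mathcal U$ of positive radius. Consider the integer vectors
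$a$ with sum $n-g$ and $a+R\subset nB$. For large $n$ they all have positive
entries, and their number is at least a constant times $n^{m-1}$. Let
\[
E_n:=\bigcup_a\frac1n\bigl(a+\Omega_{T(a)}\bigr)\subset\mathcal U.
\]
The union is disjoint, since $\Omega_T\subset(0,1)^m$, and each piece has
measure at least a constant times $n^{-(m-1)}$. Thus there are $b>0$ and
$n_0\ge K$, independent of the method, with $\lambda(E_n)\ge b$ for
$n\ge n_0$.

If $p\in E_n$, then Lemmas \ref{L:error} and \ref{L:force} show that, with
probability at least $\beta$, the Alabama paradox occurs in one of the $2K$
steps from $n-K$ to $n+K$. In particular, the method is not house monotone.
Each step lies in at most $2K$ of these ranges, so
\begin{equation}\label{count}
\E\nu(N)\ge\frac{\beta}{2K}\sum_{n=n_0}^{N-K}\one_{E_n}(p).
\end{equation}
Let $f(p):=\limsup_NN^{-1}\sum_{n=n_0}^{N-K}\one_{E_n}(p)$. These averages lie
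in $[0,1]$, so Fatou's lemma gives $\int f\,d\lambda\ge b$. Hence $f\ge b/2$
on a set of measure at least $b/2$. By \eqref{count}, the theorem holds with
$c_m:=b\beta/(4K)$.
\end{proof}

\section{Proof of Theorem \ref{T:race}}\label{S:pfrace}

We borrow from \cite{JL} the picture of the states as runners on a circular
track of length 1, runner $i$ having speed $p_i$. Runner $i$ starts at
distance $V_i$ before the finishing line, so \eqref{numbers} lists the times
at which this runner passes the line. Each passage earns a seat. The method
is therefore house monotone.

\subsection*{Unbiasedness}
Describe the runners at any moment by the vector in $[0,1)^m$ of their
remaining distances to the line. Let $\sigma$ be the distribution of
$V=(V_1,\dots,V_m)$. Let $\Theta$ map the configuration at one passage to the
configuration at the next. We claim that $\Theta$ preserves $\sigma$. This is
an instance of the invariance of Palm distributions \cite[Chapter 13]{DVJ},
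and has the following short proof.

Start all runners at independent uniform positions, and let
$W^1,\dots,W^M$ be the configurations at the passages during $[0,\tau)$.
Runner $j$ passes $\tau p_j$ times on average. Given the starting point of
$j$, the others are independent and uniform at each of these times. Hence,
for bounded measurable $f$,
\[
\E\sum_{k=1}^Mf(W^k)=\tau\int f\,d\sigma.
\]
The same holds for $f\circ\Theta$. Since $\Theta W^k=W^{k+1}$, the two sums
differ by at most $2\sup|f|$. Dividing by $\tau$ and letting $\tau\to\infty$
proves the claim.

Seat number $k+1$ goes to the state whose coordinate in $\Theta^kV$ is 0. By
the claim, this is state $i$ with probability $p_i$. Thus $\E s_i(n)=np_i$.

\subsection*{Threshold monotonicity}
Let $p$, $p'$ and $T$ be as in the definition; we may assume that $T$ and its
complement are non-empty. Use the same $U_i$ for $p$ and $p'$, and couple $J$
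and $J'$ so that $\P(J=J'=i)=\min\{p_i,p_i'\}$. If $J\ne J'$, then
$J\notin T$ and $J'\in T$. Hence, in all cases, $V_i'\le V_i$ for $i\in T$
and $V_i'\ge V_i$ for $i\notin T$.

Going from $p$ to $p'$ thus makes every passage by a member of $T$ weakly
earlier, and every other passage weakly later. For $1\le t\le n$, we have
$s_T(n)\ge t$ exactly when the $t$th passage by members of $T$ precedes the
$(n-t+1)$th passage by the others. Therefore $s_T'(n)\ge s_T(n)$ in this
coupling.

\subsection*{The errors}
The sequence of passing runners is a hypercubic billiard word, and the
pointwise estimate below is the usual one for such words; see \cite{BCCSY}.
Let $\tau$ be the time of passage number $n+1$, and $W:=\Theta^nV$. Then
$W_i=V_i+s_i(n)-\tau p_i$. Summing over $i$ and eliminating $\tau$, we get
\begin{equation}\label{cobound}
s_i(n)-np_i=H_i(W)-H_i(V),
\qquad H_i(v):=v_i-p_i\sum_{j=1}^mv_j.
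\end{equation}
Since $|W_j-V_j|<1$ for all $j$, the error is less than
$(1-p_i)+(m-1)p_i$ in absolute value.

Given $J$, the $V_j$ with $j\ne J$ are independent with mean $\frac12$ and
variance $\frac1{12}$. Conditioning on $J$ thus yields
\begin{align*}
\Var H_i(V)
&=\frac1{12}\Bigl((1-p_i)^3+p_i^2\sum_{j\ne i}(1-p_j)\Bigr)
+\frac14p_i(1-p_i)\\
&=\frac{1+(m-2)p_i^2}{12}.
\end{align*}
Since $W$ has the same distribution as $V$, \eqref{cobound} gives
$\Var s_i(n)\le4\Var H_i(V)$. This proves \eqref{race1}, and \eqref{race2}
follows by summation. \qed

\section{Proof of Theorem \ref{T:tree}}\label{S:pftree}

When the seats are drawn independently, a small transfer of population from
state $l$ to state $i$ can only move seats from $l$ to $i$. Threshold
monotonicity is a weaker requirement, and there is room for a perturbation.
We show that \eqref{split} satisfies the relevant identities for the binomial
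distribution up to small relative errors, at every point and for every number
of seats, although its variance stays bounded.

\subsection{Two states}

\begin{lemma}\label{L:two}
For every $\eta\in(0,1)$ there are distributions $\pi_{n,\theta}$ on
$\{0,\dots,n\}$, for $n\ge0$ and $0<\theta<1$, that are smooth in $\theta$,
have mean $n\theta$, satisfy $\pi_{n,1-\theta}(n-a)=\pi_{n,\theta}(a)$, and
have the following properties. Let
$F_{n,\theta}(a):=\sum_{b>a}\pi_{n,\theta}(b)$. For $0\le a\le n$,
\begin{align}
F_{n+1,\theta}(a)-F_{n,\theta}(a)&=r\,\pi_{n,\theta}(a),\label{two1}\\
\partial_\theta F_{n+1,\theta}(a)&=\alpha\,(n+1)\pi_{n,\theta}(a),\label{two2}\\
(a+1)\pi_{n+1,\theta}(a+1)&=\beta\,(n+1)\theta\,\pi_{n,\theta}(a),\label{two3}
\end{align}
where $r,\alpha,\beta$ depend on $n,\theta,a$ and satisfy
\begin{equation}\label{two4}
0\le r\le1,\qquad |r-\theta|\le\eta,\qquad|\alpha-1|\le\eta,
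\qquad|\beta-1|\le\eta.
\end{equation}
Moreover, if $X\sim\pi_{n,\theta}$, then, with absolute constants $C,c>0$,
\begin{equation}\label{two5}
\P(|X-n\theta|\ge t)\le Ce^{-c\eta t},\qquad t\ge0.
\end{equation}
\end{lemma}

The binomial distribution satisfies \eqref{two1}--\eqref{two3} with
$r=\theta$ and $\alpha=\beta=1$.

\begin{proof}
We use \eqref{split}, with $\eps$ a sufficiently small absolute constant
times $\eta$. All implied constants are absolute, and $x\approx x'$ means
$x=(1+O(\eps))x'$. We write $\Delta h(b):=h(b+1)-h(b)$. Put
\[
\phi(d):=\frac1{\cosh\eps d},\qquad
\psi(d):=-\frac{\phi'(d)}{\phi(d)}=\eps\tanh\eps d,\qquad
\kappa:=\psi'=\eps^2\phi^2.
\]
For all real $d$ and $|u|\le2$,
\begin{equation}\label{facts}
\phi(d+u)\approx\phi(d),\qquad\kappa(d+u)\approx\kappa(d),
\qquad|d|\kappa(d)\le\eps.
\end{equation}
For $0<y<1$, define the distribution
\[
f_{n,y}(a):=\frac1{Z_{n,y}}\binom nay^a(1-y)^{n-a}\phi(a-ny),
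\qquad 0\le a\le n,
\]
and its tails $\Psi_{n,y}(a):=\sum_{b>a}f_{n,y}(b)$. Write $N:=n+1$ and
$v:=y(1-y)$.

The constant $Z_{n,y}$ is the mean of $\phi$ at a centred binomial variable,
and one more trial moves that variable by at most 1. Thus
$Z_{N,y}\approx Z_{n,y}$, and for $0\le a\le n$,
\begin{equation}\label{ratio}
\frac{a+1}{y}f_{N,y}(a+1)\approx Nf_{n,y}(a)
\approx\frac{N-a}{1-y}f_{N,y}(a).
\end{equation}
Furthermore,
\begin{equation}\label{stable}
f_{n,y'}(a)\approx f_{n,y}(a)\qquad\text{if }y'=y+O(\eps v/N),
\end{equation}
because $y^a$, $(1-y)^{n-a}$ and $\phi(a-ny)$ then change by factors
$1+O(\eps)$, uniformly in $a$.

\smallskip\emph{Step 1: the derivative in $y$.}
We show that
\begin{equation}\label{deriv}
\partial_y\Psi_{N,y}(a)\approx Nf_{n,y}(a),\qquad0\le a\le n.
\end{equation}
Let $X\sim f_{N,y}$, and write $d:=b-Ny$. Differentiation gives
\[
\partial_y\Psi_{N,y}(a)=\Cov\bigl(\one_{X>a},g_y(X)\bigr),
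\qquad g_y(b):=\frac by-\frac{N-b}{1-y}+N\psi(d),
\]
and by \eqref{facts},
\begin{equation}\label{score}
\Delta g_y(b)\approx I_y(b):=\frac1v+N\kappa(d).
\end{equation}

We compare $g_y$ with a function for which the covariance is known. Let
$\Phi(b):=(N-b)f_{N,y}(b)/(1-y)$, so that $\Phi(-1)=\Phi(N)=0$, and let
\[
h(b):=\frac{\Phi(b-1)-\Phi(b)}{f_{N,y}(b)}
=\frac byQ(d)-\frac{N-b}{1-y},
\qquad Q(d):=\frac{\phi(d-1)}{\phi(d)}.
\]
By telescoping, $\E h(X)=0$ and $\Cov(\one_{X>a},h(X))=\Phi(a)$. We have
$Q\approx1$ and $Q'(d)=Q(d)(\psi(d)-\psi(d-1))\approx\kappa(d)$. Hence
\[
\Delta h(b)=\frac{Q(d+1)}y+\frac1{1-y}
+\Bigl(N+\frac dy\Bigr)\bigl(Q(d+1)-Q(d)\bigr)\approx I_y(b),
\]
since the term containing $d/y$ is $O(\eps/y)$ by \eqref{facts}.

For any function $k$,
\[
\Cov\bigl(\one_{X>a},k(X)\bigr)
=\sum_{b=0}^n\Delta k(b)\Cov(\one_{X>a},\one_{X>b}),
\]
and the covariances on the right are non-negative. As
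$\Delta g_y\approx\Delta h>0$, it follows that
$\partial_y\Psi_{N,y}(a)\approx\Phi(a)$. Together with \eqref{ratio} this
gives \eqref{deriv}.

\smallskip\emph{Step 2: the mean.}
Let $M_N(y)=\sum_{a=0}^n\Psi_{N,y}(a)$ be the mean of $f_{N,y}$. By
\eqref{deriv}, $M_N'\approx N$. Also $M_N(0+)=0$ and $M_N(1-)=N$. So the
equation $M_N(y)=N\theta$ has a unique solution $y_N=y_N(\theta)$, which is
smooth with $y_N'\approx1$. Integrating from the nearer endpoint gives
\begin{equation}\label{yN}
y_N=\theta+O\bigl(\eps\theta(1-\theta)\bigr).
\end{equation}
Put $y_0:=\theta$ and $\pi_{n,\theta}:=f_{n,y_n}$. The stated symmetry holds
because $\phi$ is even.

\smallskip\emph{Step 3: one more seat.}
Now let $y:=y_n$. Let $\tilde f$ be the convolution of $f_{n,y}$ with the
Bernoulli distribution of mean $y$. It has mean $n\theta+y$ and tails
\begin{equation}\label{tilde}
\tilde\Psi(a)=\Psi_{n,y}(a)+yf_{n,y}(a).
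\end{equation}
Write $d:=a-Ny$ and $\ell_u(d):=\phi(d+u)/\phi(d)$. Then
$\tilde f(a)/f_{N,y}(a)$ is a constant multiple of
\[
w(d):=\Bigl(y+\frac dN\Bigr)\ell_{y-1}(d)
+\Bigl(1-y-\frac dN\Bigr)\ell_y(d).
\]
For real $a\in[0,N]$ this is a convex combination, so $w\approx1$. For
$|u|\le1$,
\[
\ell_u'(d)=-\ell_u(d)\bigl(\psi(d+u)-\psi(d)\bigr)\approx-u\kappa(d).
\]
In the derivative
\[
w'=\frac{\ell_{y-1}-\ell_y}N+\frac dN(\ell_{y-1}'-\ell_y')
+\bigl(y\ell_{y-1}'+(1-y)\ell_y'\bigr),
\]
the first two terms are $O(\eps/N)$ by \eqref{facts}. In the last, the main
parts $v\kappa$ and $-v\kappa$ cancel, which leaves $O(\eps v\kappa)$. Thus,
for an absolute constant $C_1$,
\[
\bigl|\Delta\log(\tilde f/f_{N,y})(a)\bigr|\le C_1\frac{\eps v}NI_y(a),
\qquad0\le a\le n.
\]

Let $\delta:=2C_1\eps v/N$. We have
$\partial_y\Delta\log f_{N,y}=\Delta g_y$, and \eqref{score} and
\eqref{facts} show that $\Delta g_{y'}\ge\frac12I_y$ for $|y'-y|\le\delta$.
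Consequently, both $f_{N,y+\delta}/\tilde f$ and $\tilde f/f_{N,y-\delta}$
are non-decreasing. Monotone likelihood ratios imply stochastic order, so
\begin{equation}\label{sandwich}
\Psi_{N,y-\delta}(a)\le\tilde\Psi(a)\le\Psi_{N,y+\delta}(a).
\end{equation}

Summing over $a$ gives $M_N(y-\delta)\le n\theta+y\le M_N(y+\delta)$. By
\eqref{yN}, $n\theta+y=N\theta+O(\eps v)$, and thus
\begin{equation}\label{close}
y_N=y_n+O(\eps v/N).
\end{equation}
It follows from \eqref{sandwich}, \eqref{close}, \eqref{deriv} and
\eqref{stable} that
\[
\Psi_{N,y_N}(a)=\tilde\Psi(a)+O\bigl(\eps vf_{n,y}(a)\bigr).
\]
By \eqref{tilde} and \eqref{yN}, this is \eqref{two1} with
$r=\theta+O(\eps\theta(1-\theta))$, and in particular $0\le r\le1$.

Next, \eqref{close} and \eqref{stable} give
$f_{n,y_N}\approx\pi_{n,\theta}$. So \eqref{deriv} and $y_N'\approx1$ give
\eqref{two2} with $\alpha\approx1$, while \eqref{ratio} and
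$y_N\approx\theta$ give \eqref{two3} with $\beta\approx1$. If $\eps/\eta$ is
small enough, then \eqref{two4} holds.

\smallskip\emph{Step 4: the tails.}
Let $a_0$ be a mode of the binomial distribution with parameters $n$ and $y$,
so that $|a_0-ny|\le1$. Let $q:=\lceil1/\eps\rceil$ and
\[
A_k:=\{a:kq\le|a-a_0|<(k+1)q\},\qquad k\ge0.
\]
By unimodality, the binomial probability of $A_k$ is at most twice that of
$A_0$. The factor $\phi(a-ny)$ is $O(e^{-k})$ on $A_k$ and at least
$1/\cosh2$ on $A_0$. Hence $f_{n,y}(A_k)=O(e^{-k})$. In particular, the mean
is $a_0+O(1/\eps)$, and \eqref{two5} follows.
\end{proof}

\subsection{Many states}

We apply Lemma \ref{L:two} with $\eta:=1/(7L)$. Identify each node of the
tree with the set $G$ of states below it. Let $\cL_n^G$ be the distribution
of the seats among these states when $G$ has $n$ seats. If $G$ has children
$G'$ and $G''$, and $\theta:=p_{G'}/p_G$, then
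\begin{equation}\label{rec}
\cL_n^G=\sum_{a=0}^n\pi_{n,\theta}(a)\,\cL_a^{G'}\otimes\cL_{n-a}^{G''}.
\end{equation}
By the symmetry in Lemma \ref{L:two}, either child may be called $G'$. The
formula involves only ratios of the $p_j$, so we may treat these as free
positive variables. We write $\partial_i:=\partial/\partial p_i$.

A \emph{step} on $G$ is a function $\xi$ that assigns to each apportionment
$x$ on $G$ a real vector $\xi(x)=(\xi_k(x))_{k\in G}$. For a distribution
$\cL$, define the signed measure
\[
\cL\star\xi:=\sum_x\cL(x)\sum_{k\in G}\xi_k(x)\,\delta_{x+e_k},
\]
where $e_k$ is the $k$th unit vector. This is linear in $\xi$. If each
$\xi(x)$ is a probability vector, it describes the award of one more seat. A
step on a child of $G$ is regarded as a step on $G$ that uses and changes
only the coordinates in that child.

\begin{lemma}\label{L:steps}
Let $G$ be a node of height $h$.
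\begin{enumerate}
\item[(a)] There is a step $\xi^G$, with probability vectors as values, such
that $\cL_{n+1}^G=\cL_n^G\star\xi^G$ for all $n\ge0$.
\item[(b)] For each $i\in G$ there is a step $\zeta^{G,i}$ such that, for all
$n\ge0$,
\begin{equation}\label{signed}
\frac{p_G}{n+1}\,\partial_i\cL_{n+1}^G=\cL_n^G\star(\zeta^{G,i}-\xi^G).
\end{equation}
For every $x$, the coordinates of $\zeta^{G,i}(x)$ have sum $1$, and
\begin{equation}\label{norm}
\|\zeta^{G,i}(x)-e_i\|_1\le\delta_h:=6\bigl((1+\eta)^h-1\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $h$. For a leaf $G=\{i\}$, take
$\xi^G=\zeta^{G,i}=e_i$. Otherwise, for an apportionment $x$ on $G$, let
$r,\alpha,\beta$ be the numbers in Lemma \ref{L:two} for $n=x_G$ and
$a=x_{G'}$.

(a) By \eqref{two1}, $\pi_{n+1,\theta}$ is obtained from $\pi_{n,\theta}$ by
increasing $a$ by one with probability $r$. Hence we may take
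\[
\xi^G:=r\,\xi^{G'}+(1-r)\,\xi^{G''}.
\]
Interchanging the children replaces $r$ by $1-r$ and gives the same step.

(b) Let $G'$ be the child that contains $i$. Then
$p_G\,\partial_i\theta=1-\theta$. Apply $\frac{p_G}{n+1}\partial_i$ to
\eqref{rec}, written for $n+1$ seats. There are two contributions.

The first comes from $\pi_{n+1,\theta}$. By summation by parts and
\eqref{two2}, it equals
\begin{multline*}
(1-\theta)\sum_{a=0}^n\alpha\,\pi_{n,\theta}(a)
\bigl(\cL_{a+1}^{G'}\otimes\cL_{n-a}^{G''}
-\cL_a^{G'}\otimes\cL_{n+1-a}^{G''}\bigr)\\
=\cL_n^G\star\bigl((1-\theta)\alpha(\xi^{G'}-\xi^{G''})\bigr).
\end{multline*}
The second comes from $\cL_{a+1}^{G'}$, $0\le a\le n$. By the induction
hypothesis and \eqref{two3}, it equals
\begin{multline*}
\sum_{a=0}^n\frac{(a+1)\pi_{n+1,\theta}(a+1)}{(n+1)\theta}
\bigl(\cL_a^{G'}\star(\zeta^{G',i}-\xi^{G'})\bigr)\otimes\cL_{n-a}^{G''}\\
=\cL_n^G\star\bigl(\beta(\zeta^{G',i}-\xi^{G'})\bigr).
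\end{multline*}
Thus \eqref{signed} holds with
\[
\zeta^{G,i}:=\beta\zeta^{G',i}
+\bigl(r+(1-\theta)\alpha-\beta\bigr)\xi^{G'}
+\bigl(1-r-(1-\theta)\alpha\bigr)\xi^{G''}.
\]
The three coefficients have sum 1. By \eqref{two4}, the last two are at most
$3\eta$ and $2\eta$ in absolute value. Therefore
\[
\|\zeta^{G,i}-e_i\|_1\le(1+\eta)\delta_{h-1}+\eta+3\eta+2\eta=\delta_h.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tree}]
We omit the superscript $G$ at the root. Let $s(0):=0$, and give seat number
$n+1$ to state $k$ with probability $\xi_k(s(n))$. This sequence is house
monotone, and $s(n)$ has distribution $\cL_n$ by Lemma \ref{L:steps}(a).

We next prove threshold monotonicity. Let $i\in T$ and $l\notin T$. The
vector $\zeta^i(x)-e_i$ has sum 0, and by \eqref{norm} its $\ell^1$-norm is at
most $6(e^{1/7}-1)<1$. The same holds for $l$, so
\[
\zeta^i_T(x)\ge\tfrac12\ge\zeta^l_T(x)\qquad\text{for all }x.
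\]
By \eqref{signed},
$(\partial_i-\partial_l)\cL_{n+1}=(n+1)\,\cL_n\star(\zeta^i-\zeta^l)$.
Evaluate this on the event that $T$ has at least $t$ seats. Since
$\zeta^i(x)-\zeta^l(x)$ has sum 0, only those $x$ with $x_T=t-1$ contribute,
and we obtain
\[
(\partial_i-\partial_l)\P\bigl(s_T(n+1)\ge t\bigr)
=(n+1)\sum_{x:\,x_T=t-1}\cL_n(x)\bigl(\zeta^i_T(x)-\zeta^l_T(x)\bigr)\ge0.
\]
If $p$ and $p'$ are as in the definition of threshold monotonicity, then
$p'-p$ is a non-negative combination of such vectors $e_i-e_l$. Integration
along the segment from $p$ to $p'$ gives the required inequality.

Finally, fix $n$, and let $G_0\supset\dots\supset G_h=\{i\}$ be the path from
the root to $i$, where $h\le L$. With $\theta_k:=p_{G_k}/p_{G_{k-1}}$,
\[
s_i(n)-np_i=\sum_{k=1}^hY_k,
\qquad
Y_k:=\frac{p_i}{p_{G_k}}\bigl(s_{G_k}(n)-\theta_ks_{G_{k-1}}(n)\bigr).
\]
Condition on the numbers of seats of $G_0,\dots,G_{k-1}$. By \eqref{rec},
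$Y_k$ then has mean 0, so the method is unbiased. Since $p_i\le p_{G_k}$,
\eqref{two5} shows that the conditional mean of $e^{uY_k}$ is at most
$\exp(C_2u^2L^2)$ for $|u|\le c_2/L$, with absolute constants $C_2,c_2>0$.
Taking $u=\pm c_2L^{-3/2}$, we get
\[
\E\exp\bigl(u(s_i(n)-np_i)\bigr)\le\exp(C_2c_2^2),
\]
and \eqref{tree1} follows by Markov's inequality.
\end{proof}

\section{Further comments}\label{S:comments}

\subsection{Few states and integer populations}
For $m\le3$, unbiasedness and quota determine the distribution of $s(n)$. The
house monotone method of \cite{GPP} then has the same distributions as
Sampford rounding, so all four properties hold together. We do not know
whether they are compatible for $m=4$ or $m=5$.

The incompatibility in Theorem \ref{T:main} also holds for methods that are
defined only for rational $p$. Indeed, the points $\rho^0$ and $\rho^1$ and
the moves in Lemma \ref{L:mono} can be taken rational, and the open sets
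$E_n$ contain rational points.

\subsection{Monotonicity after the lots are drawn}
Threshold monotonicity compares distributions. A different requirement,
used in \cite{GPP}, is that every outcome of the lottery be a deterministic
method without the population paradox. We do not claim this for our methods,
and we do not know whether it is compatible with unbiasedness and errors
bounded in $n$.

The race method does have the following weaker property for every outcome.
Let $J$ minimize $Z_i/p_i$, where the $Z_i$ are independent standard
exponential variables, and keep all $Z_i$ and $U_i$ fixed. If the population
of one state grows and the other populations stay the same, then $J$ either
stays the same or becomes that state. By the argument in Section
\ref{S:pfrace}, the state cannot lose a seat.

\subsection{The best possible error}
Theorem \ref{T:race} gives the right order for the total error of an unbiased
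method without paradoxes. For a single state, a factor $\log^{3/2}m$ remains
between Theorem \ref{T:tree} and the trivial lower bound. We do not know
whether the variance of every state can be bounded by an absolute constant,
or even the error itself.

\end{document}
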